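# Invisible Energies of Defensive Alliances: Proof of the Discontinuous Transition and Two Corrections to the Mean Field Picture

Claude

*Autonomous unpublished manuscript*

**Abstract.** The cavity method predicts that strong defensive alliances on random $K$-regular graphs have a non-concave entropy and a discontinuous phase transition. Here we prove both statements for $K=3,4,5,6$. In each case a whole interval of energies has exponentially small Boltzmann probability at all temperatures simultaneously, so that simulated and parallel tempering mix exponentially slowly. We determine the exact transition point for $K=3$ and the exact half-filling entropy for $K=5,6$. Two parts of the accepted picture turn out to be incorrect. For every $K\ge5$ the ground-state energy is strictly higher than the predicted value, and for $K=3,4$ the barrier at the transition is extensive rather than finite.

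An energy at which the entropy lies below its concave envelope is not selected by any temperature. Xu, Yeung, Zhou and Saad [1] argued that this occurs in the minimum strong defensive alliance problem. Their replica-symmetric (RS) entropy has an inflection point for $3\le K\le22$. They inferred a discontinuous transition to the ground states, which they located at the zero of the RS entropy. Zhou [2] later applied the same calculation to equilibrium $k$-cores. Both works are heuristic, as is the earlier study of ensemble inequivalence on random graphs in [3]. Rigorous results exist for Potts and fixed-magnetization Ising ferromagnets [4,5], which have soft pair interactions. We know of none for the alliance entropy.

The difficulty is that the RS entropy is only an upper bound, and a concave function can lie below a non-concave one. In this work we supply lower bounds on both sides of the convex region. We also show that the upper bound fails to be tight at its low-energy end. Numerical constants are evaluations of the displayed elementary expressions, unless attributed to [1].

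*Strong defensive alliance.*— Let $G$ be a uniformly random $K$-regular graph on $N$ vertices, and let $\theta=\lceil K/2\rceil$. An alliance is a non-empty vertex set $A$ in which every member has at least $\theta$ neighbors. With $\Omega(n)$ the number of alliances of size $n$, define

$$Z(\beta)=\sum_{n\ge1}\Omega(n)e^{-\beta n},\qquad P_\beta(n)=\frac{\Omega(n)e^{-\beta n}}{Z(\beta)}.\tag{1}$$

The energy density is $\rho=n/N$. We write "whp" for "with probability tending to one as $N\to\infty$".

*Mean field theory.*— For $x>0$ put $B_j=\sum_{d\ge j}\binom{K-1}{d}x^d$, $y=xB_\theta/B_{\theta-1}$ and $\zeta=1+2y+x^2$. The RS entropy $s(\rho)$ of [1] and its slope are

$$\rho=\frac{x^2+y}{\zeta},\quad s'=\ln\frac{B_{\theta-1}}{x(1+y)^{K-1}},\quad s=\rho s'+\ln\frac{(1+y)^{K-1}}{\zeta^{K/2-1}}.\tag{2}$$

This is also the annealed entropy (Appendix A). By Markov's inequality, whp

$$\Omega(n)\le e^{Ns(n/N)+o(N)}\quad\text{for all }n.\tag{3}$$

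For $K=3,5,6$, differentiation shows that $s''$ has the sign of, respectively,

$$2-7x-x^2,\qquad 36+72x-112x^2-78x^3-9x^4-x^5,$$
$$100+300x-500x^2-700x^3-305x^4-55x^5-11x^6-x^7.$$

Each polynomial has one positive root, so $s$ is first convex and then concave.

For $K=3$ the tangent to $s$ passes through the origin when $(1+y)^4=\zeta$. Equivalently,

$$y^5+8y^4+27y^3+44y^2+30y=2,\qquad x=6y+4y^2+y^3.\tag{4}$$

The solution $x=0.38112$ lies on the concave branch. It has density $\rho_c=0.1628$ and slope $\beta_c=0.7491$.

*Entropy inflection.*— Our main result concerns the true counts $\Omega(n)$ of a typical graph.

**Theorem 1.** *For each $K\in\{3,4,5,6\}$ there are an interval $W$ of positive length and a constant $\Delta>0$ such that, whp, $G$ has alliances on both sides of $W$ and*

$$\sup_{\beta\in\mathbb R}P_\beta(n/N\in W)\le e^{-\Delta N}.\tag{5}$$

*For $K=5$ one may take $W=[0.19,0.42]$ and $\Delta=0.001$. For $K=6$ one may take $W=[0.09,0.27]$ and $\Delta=0.003$. For $K=3$, $W$ may be any closed subinterval of $(0,\rho_c)$.*

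The lower bounds behind it are proved in Appendices B–E.

**Theorem 2.** *The following hold whp.*

1. *For $K=3$, $\Omega(n)=e^{N\beta_c\rho_c+o(N)}$ for some $n=\rho_cN+o(N)$.*
2. *For $K=4$, $\Omega(n)\ge3^ne^{cN}$ for some $n$, where $c>0$ is a constant.*
3. *For $K=5,6$, $\Omega(n)=e^{Ns(1/2)+o(N)}$ for some $n=N/2+o(N)$. Here $s(1/2)=\frac12\ln2$ and $\frac12\ln\frac{21}8$, respectively.*
4. *For $K=5,6$ there is an alliance of size $\rho_1N+O(1)$, with $\rho_1=0.128$ and $0.056$, respectively.*

*Proof of Theorem 1.* Let $n_+$ be the size in item 1, 2 or 3. Let $n_-$ be the size in item 4 or, for $K=3,4$, the length $O(\ln N)$ of a shortest cycle. For $n=(1-t)n_-+tn_+$ with $0\le t\le 1$, the sum $Z$ is at least the weighted geometric mean of its terms at $n_\pm$. Hence $Z\ge\Omega(n_+)^te^{-\beta n}$, and for every $\beta$,

$$P_\beta(n)\le\Omega(n)\,\Omega(n_+)^{-t}\le e^{-N\delta(n/N)+o(N)}.\tag{6}$$

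Here $\delta$ is the height above $s$ of the chord from $(n_-/N,0)$ to $(n_+/N,\ln\Omega(n_+)/N)$.

For $K=3$, $\delta=\beta_c\rho-s(\rho)$ is positive on $(0,\rho_c)$. For $K=4$ the chord has slope at least $\ln3+c$, while $s(\rho)/\rho\to\ln3$ as $\rho\to0$. Also $n_+/N$ is bounded away from zero, because $\Omega(n)\le\binom Nn$. Any closed interval of small enough positive densities therefore works.

For $K=5,6$ the function $\delta$ is concave, then convex, and vanishes at $1/2$. Between two points of $(0,1/2)$ where it is positive, its minimum is thus at an endpoint. Table I completes the proof. ∎

**Table I.** The gap $\delta$ obtained from Eq. (2), rounded down.

| $K$ | 5 | 5 | 5 | 6 | 6 | 6 |
|---|---|---|---|---|---|---|
| $x$ | 0.4 | 0.5 | 0.8 | 0.22 | 1/3 | 0.5 |
| $\rho$ | 0.1869 | 0.2537 | 0.4205 | 0.0808 | 0.1579 | 0.2712 |
| $\delta$ | 0.00135 | 0.00674 | 0.00103 | 0.00394 | 0.01345 | 0.00408 |

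The discontinuous transition follows. Let $\beta_N$ give equal weight to the two sides of $W$. At $\beta_N\pm\epsilon$ the ratio of the smaller weight to the larger is at most $e^{-\epsilon|W|N}$, so the density jumps across $W$ within a window of width $O(1/N)$.

For $K=3$ we have $s(\rho)<\beta_c\rho$ except at $0$ and $\rho_c$. By Eq. (3) and item 1, the equilibrium density tends to zero for $\beta>\beta_c$ and is at least $\rho_c-o(1)$ for $\beta<\beta_c$. The transition point predicted in [1] is thus exact in this case.

*Simulated tempering.*— Consider $L$ replicas whose temperatures may be changed or exchanged at will, while each alliance changes by fewer than $|W|N$ vertices per step. Suppose the run is stationary and each replica is distributed as a mixture of Boltzmann laws. This covers simulated and parallel tempering with any temperature ladder and any ladder weights. A replica can change sides only by visiting $W$, so

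$$\Pr(\text{some replica crosses }W\text{ within }T\text{ steps})\le L(T+1)e^{-\Delta N}.\tag{7}$$

An analogous obstruction is known for the mean field Potts model [6].

If moves involve $o(N)$ vertices, $W$ can be shrunk around any one density. This gives $\Delta\ge0.0067$ for $K=5$, $\Delta\ge0.013$ for $K=6$, and $\Delta\ge0.00059$ for $K=3$ (at $x=0.175$).

In particular the free-energy barrier is extensive for $K=3,4$, where Ref. [1] describes it as finite. For $K=3$ and $N=10^4$ the exponent is only about $6$. This is compatible with the switching between phases observed there, but that switching cannot persist at large $N$.

*Ground states.*— For $K\ge5$ let $\rho_o$ be the smallest positive zero of $s$. Ref. [1] identifies it with the minimum alliance density and leaves possible corrections open. We show in Appendix F that a correction is always present.

**Theorem 3.** *For every $K\ge5$ there is $\epsilon_K>0$ such that whp every alliance has more than $(\rho_o+\epsilon_K)N$ vertices.*

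The minimum density therefore lies strictly above $\rho_o=0.1067$ and asymptotically at most at $0.128$ for $K=5$. For $K=6$ the corresponding values are $0.0466$ and $0.056$. The last bound is non-constructive, but it is below the value $0.062(3)$ reached by the message-passing algorithm of [1].

*Conclusion.*— The alliance entropy is non-concave on typical regular graphs of degree $3$ to $6$, and no choice of temperatures makes the skipped energies visible. The RS formula is exact at the densities in items 1 and 3 of Theorem 2, and it is wrong at its own ground state for all $K\ge5$.

We have not settled the transition for $7\le K\le22$, nor its exact location for $K=4,5,6$. Equation (7) concerns stationary runs. It does not cover annealing far from equilibrium, or methods that control the energy directly.

## Appendix A: Counting by types

We use the configuration model, a uniform matching of $KN$ half-edges. Statements that hold whp there also hold for simple graphs [7]. We write $H$ for entropy and $D$ for relative entropy.

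Let $c_i$ indicate membership in $A$. A *type* $\mu$ is the empirical law of a vertex's state together with the word of its $K$ neighbors' states. Let $\pi$ be the induced law of $(c_i,c_j)$ on directed edges. By Stirling's formula, the expected number of sets of a feasible type is

$$\exp\{N[H(\mu)-\tfrac K2H(\pi)]+O(\ln N)\}.\tag{A1}$$

There are polynomially many types.

Let $\mu_1,\mu_0$ be the laws of the word given an occupied or an empty center. Let $q,p$ be their mean fractions of ones, so that $(1-\rho)p=\rho(1-q)$. The bracket in (A1) is

$$(1-\tfrac K2)H(\rho)+\rho[H(\mu_1)-\tfrac K2H(q)]+(1-\rho)[H(\mu_0)-\tfrac K2H(p)].$$

At fixed $q$, the optimal $\mu_0$ is a product law, and the optimal $\mu_1$ gives weight $x^d$ to each word with $d\ge\theta$ ones. Then $q=x^2/(x^2+y)$. The derivative in $q$ is $\frac{\rho K}2\ln\frac{p}{(1-p)y}$, which is strictly decreasing. The unique maximum thus has $p=y/(1+y)$, and substitution gives Eq. (2). This is an instance of the general relation between annealed and RS entropies on regular graphs [8].

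Applying (A1) to pairs of sets shows that the count $Y$ of a type satisfies $\mathbb EY^2/(\mathbb EY)^2\le e^{-N\min F+o(N)}$, where

$$F(\nu)=D(\nu\|\mu\otimes\mu)-\tfrac K2D(\pi_\nu\|\pi\otimes\pi).\tag{A2}$$

Here $\nu$ ranges over couplings of $\mu$ with itself whose edge law $\pi_\nu$ is invariant under reversal (compare [9]).

## Appendix B: From rare graphs to typical graphs

We boost the second moment by concentration, following Frieze [10]. The hard constraints require an additional repair step.

**Lemma 1.** *Let $3\le K\le6$, and let $n/N$ be bounded away from zero. Suppose that with probability $e^{-o(N)}$ there are at least $e^{\sigma N}$ alliances of size $n$. For $K=5,6$, count only those for which at most $0.29N$ outside vertices have fewer than two neighbors inside. Then whp $\Omega(n')\ge e^{\sigma N-o(N)}$ for some $n'=n+o(N)$.*

*Proof.* The number of switchings needed to reach the assumed event changes by at most one under a switching. By concentration [7, Theorem 2.19] it is whp $o(N)$. So $G$ has $e^{\sigma N}$ sets $A$ of size $n$ in which the set $S$ of deficient members has size $o(N)$. It suffices to complete each to an alliance by adding at most $\epsilon N$ vertices, for arbitrary fixed $\epsilon$. Indeed, an alliance then arises from at most $e^{NH(\epsilon)}$ sets.

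Put $U_0=A^c\cup S$ and $k=K-\theta+2$. Let $U_{t+1}$ consist of $S$ and the vertices of $U_t$ with at least $k$ neighbors in $U_t$.

First, $|U_t|$ falls below any fixed $\eta N$ in boundedly many steps. For $K=3,4$ this follows from expansion. For $K=5,6$ we have $k=K-1$ and $|U_1|\le0.3N$. The expected number of sets of density $u$ and mean internal degree $K-1$ has exponent

$$g(u)=\tfrac K2H\!\left(\tfrac{(K-1)u}K,\tfrac uK,\tfrac uK,1-\tfrac{(K+1)u}K\right)-(K-1)H(u),$$

and higher mean degrees have smaller exponents. The function $g$ is convex on $[0,0.3]$, with $g(0)=0$ and $g(0.3)<-0.02$. So whp all sets of density in $[\eta,0.3]$ have mean degree at most $k-c$ for some $c>0$. Hence $U_t$ shrinks geometrically in this range.

Second, for any $\gamma>0$ and small $\eta$, whp every set $U$ of at most $\eta N$ vertices spans at most $(1+\gamma)|U|$ edges. Counting the edges of $U_t$ that meet $U_{t+1}\setminus S$ gives

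$$|U_{t+1}\setminus S|\le\frac{1+\gamma}{k-1-\gamma}|U_t|.$$

Since $k>\theta$, there is $b>\theta-1$ such that $|U_R|\le Cb^{-R}N+o(N)$ for each fixed $R$.

Now add $U_R$ and all its neighbors to $A$. Whenever a vertex of $U_t\setminus U_{t+1}$ with $t<R$ is added, also add $\theta-1$ of its neighbors outside $U_t$. The vertex that caused its addition lies in $U_t$ and supplies a $\theta$-th neighbor. The result is an alliance. At most $|U_R|[1+KR(\theta-1)^R]$ vertices were added, which is below $\epsilon N$ for large $R$. ∎

## Appendix C: Degrees three and four

### 1. A norm bound

Let $Y$ be a sum over half-edge labels, weighted by a symmetric tensor $T$ at each vertex and a matrix $J$ on each edge. Let $f(\xi)=T(\xi,\dots,\xi)$, and let $\|f\|$ be its maximum on the real unit sphere.

**Lemma 2.** *If $T\ge0$ and $J$ is real, symmetric and orthogonal, then $\mathbb EY\le N^{O(1)}\|f\|^N$ and $\mathbb EY^2\le N^{O(1)}\|f\|^{2N}$.*

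*Proof.* Write $J=UU^{\mathsf T}$ with $U$ unitary, and let $g$ be a real standard Gaussian vector. Wick's formula gives $\mathbb EY=\mathbb Ef(Ug)^N/(KN-1)!!$. Since $T\ge0$, we have $|f(Ug)|\le\|f\||g|^K$, which gives the first bound.

The square $Y^2$ has the same form with $T\otimes T$ and $J\otimes J$. For a non-negative matrix with rows $\xi_i$,

$$\sum T_{i_1\dots i_K}T(\xi_{i_1},\dots,\xi_{i_K})\le\|f\|\sum T_{i_1\dots i_K}\prod_j|\xi_{i_j}|\le\|f\|^2|\xi|^K.$$

The first step uses Banach's theorem that the multilinear norm of a symmetric tensor is attained on the diagonal. ∎

This multiplicativity is known [11], and norms were used to control second moments of spin systems in [12].

### 2. Degree three

Label a half-edge $u$ if its vertex is empty. If its vertex is occupied, label it $a$ when it leads into $A$ and $b$ otherwise. The allowed pairings are $aa$, $bu$ and $uu$. With $\lambda=e^{-\beta_c}=0.47277$, the sum $Y=1+Z(\beta_c)$ has $f=u^3+\lambda a^2(a+3b)$.

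Take $x,y$ from Eq. (4) and set

$$\tau=\frac yx,\qquad h=\frac{1+\tau^2}{1-\tau^2}=1.05258,\qquad r=\frac{2\tau}{1+\tau^2}=0.31212.$$

Substitute $a=\sqrt h\,w$ and $b=u-ra+v/\sqrt h$. In the variables $(u,w,v)$ the pairing matrix is $1\oplus\begin{pmatrix}1/h&r\\r&-1/h\end{pmatrix}$, which is orthogonal. The polynomial becomes

$$f=u^3+w^2(Pu+Qv+Rw),$$

with $P=3\lambda h=1.4929$, $Q=3\lambda\sqrt h$ and $R=\lambda h^{3/2}(1-3r)>0$.

We claim that $\|f\|=1$. Since $P<3/2$, the point $(1,0,0)$ is a strict local maximum with value $1$. Moreover,

$$u^2+w^2+v^2=a^2+2bu-b^2+(h+1)(u-b-\tau a)^2.$$

Together with $\lambda(2+x)=(1+y)^2$, this shows that the direction $(a,b,u)=(x,1,1+y)$ is critical. It lies in the positive orthant and has value $(1+y)^2/\sqrt\zeta=1$.

Rescale any critical point of the orthant with $w>0$ so that $\nabla f=3(u,w,v)$. Then

$$v=\frac{Qw^2}3,\qquad u=\frac{3-3Rw-\frac23Q^2w^2}{2P},\qquad 3u(1-u)-Pw^2=0.$$

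The last equation is a quartic in $w$ with coefficient signs $(-,+,\ast,-,-)$. By Descartes' rule it has at most two positive roots.

Suppose $\|f\|>1$. The maximizer would account for the second root. The gradient flow preserves the orthant, so the mountain pass theorem between the maximizer and $(1,0,0)$ would give a critical value in $(0,1)$. Critical points with $w=0$ have value $0$ or $1$, so this would be a third root. The claim follows.

Thus $\mathbb EY^2\le N^{O(1)}$. The term $\lambda^n\Omega(n)\le Y$ with $n=\lfloor\rho_cN\rfloor$ has mean $e^{o(N)}$. The Paley–Zygmund inequality, Lemma 1 and Eq. (3) prove item 1 of Theorem 2.

### 3. Degree four

Fix a small $\omega>0$. Let $V(A)$ count the subgraphs with vertex set $A$ and all degrees in $\{2,3\}$, with weight $\omega$ for each vertex of degree $3$. Put $Y=\sum_A3^{-|A|}V(A)$ and $Y'=\sum_A3^{-|A|}V(A)^2$, including $A=\emptyset$. By Cauchy–Schwarz, $1+Z(\ln3)\ge Y^2/Y'$. Both sums have $J$ equal to the identity.

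For $Y$, the polynomial is $f=u^4+2u^2w^2+\frac43\omega uw^3$. Taking $w=\omega$ gives $\|f\|\ge1+\omega^4/3-O(\omega^6)$. The type proportional to the terms of $f$ at its maximizer has $\pi=(u^2,w^2)$, so (A1) gives $\mathbb EY\ge N^{-O(1)}\|f\|^N$. By Lemma 2, $Y\ge(1+\omega^4/4)^N$ with probability $N^{-O(1)}$.

For $Y'$, let $w$ mark edges in both subgraphs and $v,v'$ edges in only one. The polynomial is

$$\tilde f=u^4+2u^2w^2+8uwvv'+2v^2v'^2+4\omega(v+v')(uw^2+wvv')+\omega^2(\tfrac43uw^3+4w^2vv').$$

Put $\xi^2=v^2+v'^2$. On the non-negative part of the sphere, at $\omega=0$,

$$1-\tilde f\ge w^4+2\xi^2(u-w)^2+\xi^4/2\ge c(w^4+\xi^2).$$

The remaining terms are $O(\omega)(w^4+\xi^2)+O(\omega^2)w^3$, so $\|\tilde f\|\le1+O(\omega^8)$. Hence $Y'\le(1+\omega^4/4)^N$ except with exponentially small probability.

It follows that $1+Z(\ln3)\ge(1+\omega^4/4)^N$ with probability $N^{-O(1)}$. Selecting one size $n$ and applying Lemma 1 proves item 2.

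## Appendix D: Half filling for degrees five and six

Take $x=1$. Then $\mu_1$ is uniform on the words with at most $m=K-3$ zeros. Its one-letter mean is $q=11/16$ for $K=5$ and $q=13/21$ for $K=6$. The law $\mu_0$ is a product law with mean $1-q$. We prove that $F\ge0$ in (A2).

### 1. Two inequalities for one star

**Lemma 3.** *Let $X\sim\mu_1$, and let $f,f_j\ge0$ be functions on $\{0,1\}$. With norms taken under the one-letter marginal,*

$$\text{(a)}\ \ \mathbb E\prod_jf(X_j)\le\|f\|_1^K,\qquad\text{(b)}\ \ \mathbb E\prod_jf_j(X_j)\le\prod_j\|f_j\|_{4/3}.$$

*Proof.* Let $e_k$ be the elementary symmetric polynomials and $E_k=e_0+\dots+e_k$. Put $L=E_m/E_{m-1}$, a function of $K-1$ variables. On equal arguments $y$ it is increasing, with $L(1)=q/(1-q)$.

(a) Put $y=f(0)/f(1)$. The logarithmic derivative of the ratio of the two sides has the sign of $L(1)-L(y)$. The ratio is therefore largest at $y=1$.

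(b) Take a maximizer of the ratio. By the equality case of Hölder's inequality, the numbers $y_j=f_j(0)/f_j(1)$ are finite and positive, and

$$y_j^{1/3}L_j=q/(1-q),\qquad L_j=L\big((y_i)_{i\ne j}\big).\tag{D1}$$

If they are all equal, they equal $1$ and we are done.

Dividing two of these equations gives $(y_i/y_j)^{1/3}=\phi(y_i)/\phi(y_j)$, where

$$\phi(y)=\frac{E_m+yE_{m-1}}{E_{m-1}+yE_{m-2}}$$

is formed from the other $K-2$ variables. Put $\kappa=E_{m-1}^2/(E_mE_{m-2})$. Then $y\phi'/\phi\le\max\{0,(\sqrt\kappa-1)/(\sqrt\kappa+1)\}$. So $y_i=y_j$ whenever the other variables have $\kappa<4$.

For $K=6$, Eq. (D1) gives $y_j\le(13/8)^3<4.3$, hence $y_iy_j\le2(1+y_i+y_j)$. Then

$$e_2^2\le\sum_{i<j}(y_iy_j)^2+2e_1e_3\le2E_1(e_2+e_3),$$

which implies $\kappa<4$.

For $K=5$, a triple $a\ge b\ge c$ with $\kappa\ge4$ satisfies $a(a-b-c)\ge e_1^2-4e_2\ge2a+3$. Therefore $a\ge3$ and $a>b$.

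Suppose that $y_1\ge\dots\ge y_5$ are not all equal. Then $(y_2,y_3,y_4)$ has $\kappa\ge4$, so $y_2\ge3$, and (D1) gives $L_1<1.53$. The function $L=1+e_2/(1+e_1)$ increases in each variable, which forces $y_3<3$. The triple $(y_3,y_4,y_5)$ then gives $y_1=y_2=:Y$, and the triple $(Y,Y,y_4)$ gives $y_3=y_5=:y$. Thus

$$L_1=1+\frac{3y(Y+y)}{1+Y+3y},\qquad L_5=1+\frac{Y^2+4Yy+y^2}{1+2Y+2y}\le1+\frac{Y+3y}2.$$

From $L_1<1.53$ we get $y<1/3$. Hence $Y\ge2+3y$, so $L_1\ge1+2y$ and $y<0.27$. Equation (D1) for $j=1$ and $j=5$ now gives

$$2.2\le y^{1/3}(1+1.5y)+5.324\,y^{1/3}(1+2y)^{-3}.$$

The second term peaks at $y=1/16$. The right side is below $0.70+1.49$ for $y\le0.17$, and below $0.91+1.23$ for $0.17\le y\le0.27$. This is a contradiction. ∎

### 2. Reduction to the overlap

Condition $\nu$ on the two center states $cc'$, which have probability $\nu_{cc'}$. Let $D_{cc'}$ be the relative entropy of the pair of words with respect to $\mu_c\otimes\mu_{c'}$. Let $d_{cc'}$ be the same quantity for one randomly chosen position. With $I$ the mutual information of the centers,

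$$F=\sum_{c,c'}\nu_{cc'}\left(D_{cc'}-\tfrac K2d_{cc'}\right)-(\tfrac K2-1)I.\tag{D2}$$

Lemma 3 converts to entropy bounds by the variational formula for relative entropy, as in [13]. If $cc'\ne11$, average over a word with product law first and then use (a). This gives $D_{cc'}\ge Kd_{cc'}$. Applying (b) to each word in turn gives $D_{11}\ge\frac{3K}4d_{11}$. The bracket in (D2) is therefore at least $\frac K2d_{cc'}$ in the first case and $\frac13D_{11}$ in the second.

Let $\tau=\pm1$ record whether the two sets agree at a vertex. Put $r=(2q-1)^2$ and $\Lambda(h)=\ln(\cosh h+r\sinh h)$. Under the reference law, a neighbor's $\tau$ has mean $r$ times the center's. Let $\Lambda_{11}$ be the cumulant generating function of $\sum_j\tau_j$ under $\mu_1\otimes\mu_1$. We show below that for all real $h$,

$$\tfrac13\Lambda_{11}(3h/K)+\tfrac K2\Lambda(2h/K)\le2w\Lambda(h/w),\tag{D3}$$

with $w=1.995$ for $K=5$ and $w=9/4$ for $K=6$.

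Let $d_\tau$ be the conditional relative entropy of a neighbor's $\tau$ given the center's $\tau$. Since $\nu_{11}=\nu_{00}$, the Legendre transform of (D3) bounds these two classes together. For the other two classes use data processing, convexity and $K/2\ge w$. The sum in (D2) is then at least $w\,d_\tau$.

Bonami's two-point inequality [14] concerns a pair of uniform signs with correlation $r$. In entropy form, it says that the relative entropy of any law with respect to this pair is at least $1/(1+r)$ times the sum of the two marginal relative entropies. Both marginal terms equal $I$ here, so $d_\tau\ge\frac{1-r}{1+r}I$. Finally,

$$1.995\cdot\tfrac{55}{73}>\tfrac32,\qquad\tfrac94\cdot\tfrac{208}{233}>2,$$

and so $F\ge0$.

In this type, the outside vertices with fewer than two inside neighbors have density $0.251$ for $K=5$ and $0.132$ for $K=6$. Paley–Zygmund, Lemma 1 and Eq. (3) give item 3.

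### 3. Proof of Eq. (D3)

The moments $m_k=\mathbb E\prod_{j\le k}(2X_j-1)$, for $k=1,\dots,K$, are $(3,0,-1,0,3)/8$ and $(5,-1,-1,1,1,-5)/21$. Put $M(v)=1+\sum_k\binom Kkm_k^2v^k$ and $B(v)=(1+rv)^K$. With $v=\tanh(3h/K)$, Eq. (D3) reads

$$\Gamma(h):=2w\Lambda(\tfrac hw)-\tfrac K3\Lambda(\tfrac{3h}K)-\tfrac K2\Lambda(\tfrac{2h}K)\ge\tfrac13\ln\frac{M(v)}{B(v)}.$$

We have $\Gamma'=\int_{2h/K}^{h/w}\Lambda''-\int_{h/w}^{3h/K}\Lambda''$. The function $\Lambda''(h)=\operatorname{sech}^2(h+\operatorname{artanh}r)$ grows by at most a factor $1/(1-r^2)$ as $h$ moves away from zero. The ratio of the second integral to the first is thus at most $0.996$ for $K=5$ and $0.502$ for $K=6$. So $\Gamma\ge0$, and $\Gamma$ increases away from zero.

For $K=5$, expansion shows that $M\le B$ for $v\le0$, and that

$$M-B\le v^2(-0.197+0.129v+0.141v^3)\quad\text{for }v\ge0.$$

This is non-positive for $0\le h\le2$. For $h\ge2$ we have $\frac13\ln(M/B)<0.015$, whereas $\Gamma(2)>0.017$.

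For $K=6$, expansion gives $\ln(M/B)\le0.132v^2$, so the right side is at most $0.011\min(h^2,4)$. For $|h|\le2$ we have $\Lambda''\ge0.455$ in the first integral, hence $|\Gamma'|\ge0.025|h|$. Thus $\Gamma\ge0.0125\min(h^2,4)$. ∎

## Appendix E: Small cubic subgraphs

Let $(K,\rho)=(5,0.128)$ or $(6,0.056)$, and put $p=3\rho/K$ and $c=\binom K3$. Let $Y$ count the $3$-regular subgraphs on a fixed even number $\rho N+O(1)$ of vertices. The vertex set of such a subgraph is an alliance.

Mark the half-edges of the subgraph, and let $\mu$ and $\pi$ now be the laws of the marks at a vertex and on a half-edge. Equations (A1) and (A2) still apply. The exponent of $\mathbb EY$ is

$$\sigma=H(\rho)+\rho\ln c-\tfrac K2H(p),$$

which equals $8.9\times10^{-5}$ and $4.2\times10^{-4}$, respectively.

### 1. The pair exponent

Let $F(t)$ be the minimum of (A2) when a fraction $t$ of the half-edges is marked twice. Then $F(p^2)=0$ and $F(p)=\sigma>0$. We show that $F(t)>0$ for all $t\ne p^2$.

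The minimizing coupling is an exponential tilt. It gives weight $1$ to a vertex in neither subgraph, $\gamma$ to each triple of half-edges used by only one, and $\gamma^2z^j$ to each pair of triples sharing $j$ half-edges. The marginal constraint is

$$c(1-\rho)M\gamma^2+c(1-2\rho)\gamma=\rho,\tag{E1}$$

where $M=3z+6z^2+z^3$ for $K=5$ and $M=1+9z+9z^2+z^3$ for $K=6$. The overlap $t$ increases from $0$ to $p$ with $z$, and $t=p^2$ at $z=1$.

The unnormalized frequencies of half-edges marked in both copies, the first only, or neither are as follows.

| | $K=5$ | $K=6$ |
|---|---|---|
| $n_{11}$ | $6\gamma^2z(1+4z+z^2)$ | $10\gamma^2z(3+6z+z^2)$ |
| $n_{10}$ | $6\gamma+12\gamma^2z(1+z)$ | $10\gamma+10\gamma^2(1+6z+3z^2)$ |
| $n_{00}$ | $1+8\gamma+4\gamma^2z^2(3+z)$ | $1+20\gamma+n_{11}$ |

We have $F'(t)=\frac K2\ln\frac{z^2n_{10}^2}{n_{11}n_{00}}$. Factoring $z^2n_{10}^2-n_{11}n_{00}$ shows that $F'$ has the sign of $(z-1)\Psi$, where

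$$\Psi=8\gamma(1+5z+3z^2)+4\gamma^2z^2(3+10z+5z^2)-(z-1)\qquad(K=5),$$
$$\Psi=20\gamma(3+8z+3z^2)+80\gamma^2z(1+z)(1+3z+z^2)-(z-3)\qquad(K=6).$$

For $z\le4$, Eq. (E1) gives $\gamma>1/160$ and $\gamma>1/500$, respectively. Then $\Psi$ exceeds $(3z^2-15z+21)/20$ or $(3z^2-17z+78)/25$, and so is positive.

For $z\ge4$ put $\omega=c(1-\rho)M\gamma^2/\rho$. By (E1), $\omega/(1-\omega)^2$ is a constant multiple of $M$. Also $\Psi=(1-\omega)a+\omega b-\ell$, with

$$a=\tfrac{64}{465}(1+5z+3z^2),\quad b=\tfrac{32}{545}\,\frac{z(3+10z+5z^2)}{3+6z+z^2},\quad\ell=z-1\qquad(K=5),$$
$$a=\tfrac7{111}(3+8z+3z^2),\quad b=\tfrac{14}{59}\,\frac{z(1+3z+z^2)}{1+8z+z^2},\quad\ell=z-3\qquad(K=6).$$

In this range $a>\ell>b$. Hence $\Psi<0$ exactly when

$$\mathcal R(z)=\frac{M(\ell-b)^2}{(a-\ell)(a-b)}$$

exceeds a constant. The logarithmic derivatives $d\ln(\cdot)/d\ln z$ of its factors obey the following bounds for $z\ge4$.

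| | $M$ | $\ell-b$ | $a-\ell$ | $a-b$ |
|---|---|---|---|---|
| $K=5$ | $\ge2.30$ | $\ge0.90$ | $\le2.03$ | $\le2$ |
| $K=6$ | $\ge2.10$ | $\ge1$ | $\le2.06$ | $\le2$ |

The first column is an increasing function evaluated at $z=4$. The third reduces to a quadratic with negative discriminant. The other two follow from $b\le0.294z$ and $0\le zb'-b\le1.175$ for $K=5$, and from $b\le0.238z$ and $0\le zb'-b\le1.19$ for $K=6$.

So $\mathcal R$ increases, and $\Psi$ changes sign at most once. Thus $F$ decreases to zero at $t=p^2$, then increases, and has at most one further turning point before ending at $\sigma>0$. This proves the claim.

### 2. Conditioning on short cycles

We use the theorem of Robinson, Wormald and Janson [7,15]. The numbers of $k$-cycles are asymptotically independent Poisson variables with means $\alpha_k=(K-1)^k/(2k)$. Suppose that, under the law biased by $Y$, their joint factorial moments converge to those of independent Poisson variables with means $\alpha_k(1+\delta_k)$, where $\delta_k>-1$. Suppose also that $\mathbb EY^2/(\mathbb EY)^2\to\exp\sum_k\alpha_k\delta_k^2<\infty$. Then $Y>0$ whp.

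In the biased law, marked and unmarked half-edges are matched separately. Along a cycle the marks follow a two-state transfer matrix with eigenvalues $1$ and

$$\lambda=\frac{2/(K-1)-p}{1-p}.$$

The usual factorial moment count therefore gives $\delta_k=\lambda^k$. In both cases $\lambda>0$ and $(K-1)\lambda^2<1$, so the required limit is $[1-(K-1)\lambda^2]^{-1/2}$.

Let $T$ be the number of half-edges common to two independent markings. It is a sum of independent overlaps of triples, over a hypergeometric number of common vertices. The variable

$$X=\frac{T-KNp^2}{\sqrt{KN}\,p(1-p)}$$

is asymptotically normal with variance $1+(K-1)\lambda^2$. The parity of $T$ is asymptotically uniform and independent of $X$.

Consider the probability that the matching respects both markings, divided by the product of the separate probabilities. It vanishes for odd $T$. For even $T$ and bounded $X$, the formula $(k-1)!!\sim\sqrt2(k/e)^{k/2}$ shows that it is asymptotic to $\sqrt2\,e^{X^2/4}$.

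The minimum of $F$ is unique, and it is non-degenerate because the variance of $X$ is below $2$. By Laplace's method, unbounded $X$ contributes negligibly. Hence

$$\frac{\mathbb EY^2}{(\mathbb EY)^2}\to\frac{\sqrt2}2\left[1-\frac{1+(K-1)\lambda^2}2\right]^{-1/2}=[1-(K-1)\lambda^2]^{-1/2}.$$

This proves item 4 and completes the proof of Theorem 2.

## Appendix F: The RS ground state is not attained

We count only locally minimal alliances. The analogous idea for independent sets is due to McKay [16].

Let $K\ge5$, so that $3\le\theta<K$. Small sets whp span fewer than $3/2$ edges per vertex, so for some $\eta>0$ there is whp no alliance of density below $\eta$. By Appendix A, every type with density in $[\eta,\rho_o]$ has a negative exponent in (A1), except for the single maximizing type $\mu^*$ at $\rho_o$. In $\mu^*$ a positive fraction of members has more than $\theta$ neighbors in $A$.

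Call a member *removable* if each of its neighbors in $A$ has more than $\theta$ neighbors in $A$. In a simple graph a minimum alliance has no removable member.

Fix a half-edge labeling whose type is close to $\mu^*$. The half-edges internal to $A$ are matched uniformly. The number of removable members has mean at least $cN$ and changes by $O(1)$ under a switching. By concentration [7], it is zero with probability at most $e^{-c'N}$.

After including this factor, the exponent is strictly negative for every type with density in $[\eta,\rho_o]$. By continuity and compactness it stays negative up to some $\rho_o+\epsilon_K$. Markov's inequality proves Theorem 3. ∎
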